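\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Comparison principle without convexity]{Comparison principle for contact Hamilton-Jacobi equations without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B51, 35F21, 37J51, 37J55, 49L25}
\keywords{viscosity solution, contact Hamilton-Jacobi equation, nonconvex Hamiltonian, Mather measure, uniqueness set}

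\begin{document}

\begin{abstract}
We study the contact Hamilton-Jacobi equation
\[
H(x,d_xu,u)=c,\quad x\in M,
\]
on a closed manifold, where $H$ is coercive and locally Lipschitz in the momentum and non-decreasing in $u$. We assume no convexity, and no differentiability in $u$. We prove that a positive maximum of the difference between a subsolution and a supersolution is attained on the whole support of a Mather-type measure along which $H$ is constant in $u$ on an interval. This gives a local and a global comparison principle. For Hamiltonians of class $C^1$, the measure can be chosen to satisfy a dissipation inequality of Cagnetti-Gomes-Tran type. For convex Hamiltonians we prove a converse, and obtain a necessary and sufficient condition for uniqueness. Examples show the limits of these statements.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $M$ be a connected closed Riemannian manifold, and write $(x,p,r)$ for the points of $J:=T^*M\times\R$. We consider a continuous {\it contact Hamiltonian} $H:J\to\R$ with the following properties:\medskip
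\begin{description}
\item[A1] on each compact subset of $J$, $H$ is Lipschitz in $p$, uniformly in $(x,r)$;
\item[A2] for each $r$, $H(x,p,r)\to+\infty$ as $|p|_x\to+\infty$, uniformly in $x$;
\item[A3] $r\mapsto H(x,p,r)$ is non-decreasing for each $(x,p)$.
\end{description}\medskip
For a fixed $c\in\R$, our subject is the order among the solutions of
\begin{equation}\label{eq:hj}
H(x,d_xu,u)=c,\quad x\in M.
\end{equation}
If $H$ is strictly increasing in $r$, every subsolution lies below every supersolution \cite{CL,CIL}. Under {\bf A3} this may fail, and one looks for a small set of data that decides whether one function lies below the other.

When $H$ is convex in $p$, such data are supplied by Mather measures. For Hamiltonians independent of $r$ see \cite{F,FS,MT}. Jing, Mitake and Tran \cite{JMT} treated $C^2$ Hamiltonians that are jointly convex in $(p,r)$. Liu and Zhang \cite{LZ}, building on a lemma of Chen, Fathi, Zavidovique and Zhang \cite{CFZZ}, treated continuous Hamiltonians that are convex and superlinear in $p$ and have a continuous derivative $\partial_rH$. They showed that two solutions are ordered once their integrals are ordered against the {\it ordinal} Mather measures of one of them, namely those for which the $r$-derivative of the Lagrangian has zero mean \cite[Theorem 1.2]{LZ}. For $H$ also convex in $r$, they stated a version in which the measures do not depend on the solutions \cite[Theorem 1.3]{LZ}. Liu, Tu and Zhang \cite[Proposition 2.9]{LTZ} later allowed one of the two functions to be a subsolution. Averages of $\partial_rH$ also enter the study of stability and uniqueness for non-monotone equations \cite{JYZ,NY}.

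These results rely on convexity in $p$. Without it, Mather measures were constructed by Cagnetti, Gomes and Tran \cite{CGT}, see also \cite{Tr}. We know of no result showing that such measures determine the solutions, even when $H$ is independent of $r$.

In this paper we prove both comparison principles under {\bf A1-A3} alone. Thus convexity in $p$, differentiability in $r$ and convexity in $r$ are all removed. In the convex case our family of measures is contained in the ordinal one, and it detects non-uniqueness exactly.

The proof uses no Lagrangian and no calibrated curves. We double the variables as in \cite{CL}, with a penalization adapted to one test function at a time, and then obtain a single measure by a separation argument. The idea of producing Mather measures by convex duality is known, see for instance \cite{IMT}. The constancy of the Lagrangian in $r$ on an interval, which we turn into a definition, already appears within the proofs of \cite{CFZZ,LZ}.\medskip

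All sub- and supersolutions are continuous and are understood in the viscosity sense. By {\bf A2-A3}, subsolutions are Lipschitz. We write $\partial f$ for the Clarke gradient of a Lipschitz function $f$, and $\pi$ for the projection of any bundle onto $M$.

\subsection{Main Results}

Let $\cV(x,p,r)\subset T_xM$ be the convex hull of all limits of $\partial_pH(x_k,p_k,r_k)$, where $(x_k,p_k,r_k)\to(x,p,r)$ through points at which $H$ is differentiable in $p$. This set is $\{\partial_pH\}$ if $\partial_pH$ is continuous, and it is the subdifferential in $p$ if $H$ is convex in $p$. Put
\[
\widehat J:=\{(x,p,r,v):(x,p,r)\in J,\ v\in T_xM\}.
\]
The first part of the next definition is a contact version of the definition of Mather measures in \cite{CGT}.

\begin{defn}\label{def:flat}
A compactly supported Borel probability measure $\nu$ on $\widehat J$ is {\bf characteristic} if $H(x,p,r)=c$ and $v\in\cV(x,p,r)$ on $\supp\nu$, and
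\begin{equation}\label{eq:hol}
\int\langle\partial_x\phi+\partial_r\phi\,p,\,v\rangle\,d\nu=0,\quad\forall\,\phi\in C^\infty(M\times\R).
\end{equation}
Such a measure is
\begin{itemize}
\item {\bf $\delta$-flat}, for $\delta>0$, if $H(x,p,r+\delta)=c$ on $\supp\nu$, and {\bf flat} if it is $\delta$-flat for some $\delta>0$;
\item {\bf carried} by a Lipschitz function $\chi$ if $r=\chi(x)$ and $p\in\partial\chi(x)$ on $\supp\nu$.
\end{itemize}
We denote by $\fF$ the set of all flat measures. For a Lipschitz function $u$, $\fF_+(u)$ is the set of flat measures carried by $u$, and $\fF_-(u)$ is the set of measures that are $\delta$-flat and carried by $u-\delta$ for some $\delta>0$.
\end{defn}

The set $\fF$ is defined from $H$ and $c$ alone. For a function $f$ on $M$ we abbreviate $\int f(x)\,d\nu$ to $\int f\,d\nu$.

\begin{thm}[Maximum principle]\label{thm:max}
Assume {\bf A1-A3}. Let $u$ be a subsolution and $w$ a supersolution of \eqref{eq:hj}, with $m:=\max_M(u-w)>0$. Then there is an $m$-flat measure $\nu$, carried by $u-m$, such that
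\[
u-w=m\quad\text{on }\pi(\supp\nu).
\]
If $w$ is Lipschitz, $\nu$ is carried by $w$ as well.
\end{thm}

\begin{thm}[Local]\label{thm:local}
Assume {\bf A1-A3}.
\begin{itemize}
\item[1)] A subsolution $u$ and a supersolution $w$ of \eqref{eq:hj} satisfy $u\le w$ if and only if
\[
\int u\,d\nu\le\int w\,d\nu,\quad\forall\,\nu\in\fF_-(u).
\]
If $w$ is Lipschitz, the same holds with $\fF_+(w)$ in place of $\fF_-(u)$.
\item[2)] A solution $u$ is the least solution if $\fF_-(u)=\emptyset$, and the greatest solution if $\fF_+(u)=\emptyset$. If both sets are empty, it is the only solution.
\end{itemize}
\end{thm}

\begin{thm}[Global]\label{thm:global}
Assume {\bf A1-A3}.
\begin{itemize}
\item[1)] Every subsolution $u$ and supersolution $w$ of \eqref{eq:hj} satisfy
\[
\max_M\,(u-w)^+=\sup_{\nu\in\fF}\Big(\int(u-w)\,d\nu\Big)^+\qquad(\sup\emptyset:=0).
\]
In particular, the order and the uniform distance between two solutions are those between their restrictions to $\cU:=\overline{\bigcup_{\nu\in\fF}\pi(\supp\nu)}$.
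\item[2)] If $\fF=\emptyset$, every subsolution lies below every supersolution.
\item[3)] If the projected supports of any two measures in $\fF$ intersect, the solutions are totally ordered.
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:compare}
\begin{itemize}
\item[(i)] Under the hypotheses of \cite[Theorem 1.2]{LZ}, the measures in $\fF_\pm(u)$ project to ordinal Mather measures of the solution $u$, by Lemma \ref{lem:ident}. So Theorem \ref{thm:local} extends that theorem and \cite[Proposition 2.9(i)-(ii)]{LTZ}. Here we use the convention of \cite[Definition 2.4]{LTZ}; in \cite{LZ} the measures are also required to be limits of averages along calibrated curves. The inclusion can be strict: for $H=|p|^2+r^3$ and $c=0$ we have $\fF=\emptyset$, while every Mather measure of $u=0$ is ordinal.
\item[(ii)] Theorem \ref{thm:global} replaces \cite[Theorem 1.3]{LZ}. As stated in the arXiv version, that result needs a further hypothesis: Example \ref{ex:theta} satisfies its assumptions but not its conclusion. Corollary \ref{cor:theta} recovers it when $H$ is differentiable in $p$ or jointly convex in $(p,r)$.
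\end{itemize}
\end{rmk}

\subsection{Contact Hamiltonian dynamics of flat measures}

Condition \eqref{eq:hol} does not see the motion of the momentum. A much stronger condition can be imposed under the following assumption.\medskip
\begin{description}
\item[A4] $\partial_xH$ and $\partial_pH$ exist and are continuous on $J$.
\end{description}\medskip
In this case $v=\partial_pH$ on the support of a characteristic measure, which we may therefore regard as a measure on $J$. Define
\[
X\phi:=\partial_pH\cdot\partial_x\phi-\partial_xH\cdot\partial_p\phi+\langle p,\partial_pH\rangle\,\partial_r\phi .
\]
The first two terms form the Poisson bracket at fixed $r$, so $X$ does not depend on the chart. We call a flat measure $\nu$ {\bf dissipative} if
\begin{equation}\label{eq:diss}
\int X\phi\,d\nu\ge0\quad\text{for every }\phi\in C^2(J)\text{ that is convex in }p.
\end{equation}
For $H$ and $\phi$ independent of $r$, this is the inequality that results from the identity $\int X\phi\,d\nu=\sum_{j,k}\int\partial^2_{p_jp_k}\phi\,dm_{jk}$ of \cite{CGT}, where $(m_{jk})$ is a nonnegative matrix of measures.

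\begin{thm}\label{thm:diss}
Assume {\bf A1-A4}.
\begin{itemize}
\item[1)] The measure in Theorem \ref{thm:max} can be chosen dissipative. Hence Theorems \ref{thm:local} and \ref{thm:global} remain true when $\fF$ and $\fF_\pm$ are replaced by their subsets of dissipative measures.
\item[2)] If $H\in C^2(J)$ and $\partial^2_{pp}H$ is positive definite, every dissipative flat measure is invariant under the contact flow
\begin{equation}\label{eq:ode}
\dot x=\partial_pH,\qquad\dot p=-\partial_xH-\partial_rH\,p,\qquad\dot r=\langle p,\partial_pH\rangle-H+c.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
\begin{itemize}
\item[(i)] Let $H=H(x,p)$ be coercive and $C^1$. Since constants can be added to $u$, item 1) shows that the difference of any two solutions of the cell problem attains its maximum on the whole projected support of a dissipative measure. On the torus, the image of this measure in $T^*M$ is a Mather measure in the sense of \cite{CGT}. So these measures provide a uniqueness set for the nonconvex cell problem.
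\item[(ii)] Item 2) is the counterpart of the invariance in \cite[Theorem 1.5]{LZ}. Without convexity, ``dissipative'' cannot be improved to ``invariant'' in item 1), see Example \ref{ex:noinv}.
\end{itemize}
\end{rmk}

\subsection{Convex Hamiltonians and an exact criterion for uniqueness}

We now return to the setting of \cite{LZ}, with no regularity in $r$ beyond continuity.\medskip
\begin{description}
\item[A5] $H$ is convex and superlinear in $p$.
\end{description}\medskip
This implies {\bf A1-A2}. The Lagrangian $L(x,v,r):=\max_p\{\langle p,v\rangle-H(x,p,r)\}$ is then continuous, and by {\bf A3} it is non-increasing in $r$. A probability measure $\mu$ on $TM$ is {\it closed} if $\int|v|\,d\mu<\infty$ and $\int\langle d_xf,v\rangle\,d\mu=0$ for all smooth $f$. For $\chi\in C(M)$ put
\[
\fM(\chi):=\Big\{\mu\text{ closed}:\int\big[L(x,v,\chi(x))+c\big]\,d\mu=0\Big\}.
\]
If $H(x,p,\chi(x))$ has critical value $c$, these are its classical Mather measures. The {\it Lagrangian projection} of a measure on $\widehat J$ is its image under $(x,p,r,v)\mapsto(x,v)$. Finally, let $\bar u(x)\in[-\infty,+\infty]$ be the supremum of the values at $x$ of all subsolutions of \eqref{eq:hj}.

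\begin{thm}\label{thm:convex}
Assume {\bf A3} and {\bf A5}.
\begin{itemize}
\item[1)] For each subsolution $\psi$, the Lagrangian projection maps $\fF_-(\psi)$ onto $\bigcup_{\delta>0}\fM(\psi-\delta)$.
\item[2)] If $\psi$ is a subsolution, $\delta>0$ and $\mu\in\fM(\psi-\delta)$, there are solutions $u_t$, $t\in[0,\delta]$, such that
\[
u_t=\psi-t\ \text{ on }\pi(\supp\mu),\qquad 0\le u_s-u_t\le t-s\ \text{ on }M\text{ for }s\le t.
\]
\item[3)] A solution $u$ is the least solution if and only if $\fF_-(u)=\emptyset$.
\item[4)] The following are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq:hj} has more than one solution;
\item[(b)] $\fF_-(\psi)\ne\emptyset$ for some subsolution $\psi$;
\item[(c)] the support of some characteristic measure contains a point with $r<\bar u(x)$.
\end{itemize}
\end{itemize}
\end{thm}

Item 2) is a converse to Theorem \ref{thm:max}: for each $\nu\in\fF_-(\psi)$, there are two distinct solutions whose difference is maximal on $\pi(\supp\nu)$. There is no such converse without convexity, see Example \ref{ex:noconv}.

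Let $c(\theta)$ be the critical value of $H(\cdot,\cdot,\theta)$, and let $I(c):=\{\theta\in\R:c(\theta)=c\}$. The function $c(\cdot)$ is non-decreasing, and \eqref{eq:hj} is solvable whenever $I(c)\neq\emptyset$ \cite[Proposition 1.1]{LZ}.

\begin{cor}\label{cor:theta}
Assume {\bf A3}, {\bf A5}, $I(c)\ne\emptyset$, and\smallskip

\noindent{\bf A6:} $H$ is convex in $r$, and it is either differentiable in $p$ or jointly convex in $(p,r)$.\smallskip

\noindent Then:
\begin{itemize}
\item[1)] For all $\theta\in I(c)$ and $\nu\in\fF$, the Lagrangian projection of $\nu$ belongs to $\fM(\theta)$, and on its support $L(x,v,\cdot)$ is constant on $(-\infty,\theta]$.
\item[2)] The solution of \eqref{eq:hj} is unique if and only if $\fF=\emptyset$, and if and only if $I(c)$ is a singleton. Otherwise $c=\min c(\cdot)$ and the set of solutions is unbounded below.
\end{itemize}
\end{cor}

\subsection*{Organization of the article}
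Section \ref{s2} contains the proofs of Theorems \ref{thm:max}, \ref{thm:local} and \ref{thm:global}. Section \ref{s3} gives an application and three counterexamples; it is not used in the later sections. Theorem \ref{thm:diss} is proved in Section \ref{s4}, and Theorem \ref{thm:convex} and Corollary \ref{cor:theta} in Section \ref{s5}.

\section{Construction of flat measures and the Comparison Principle}\label{s2}

\subsection{Tools from nonsmooth analysis}

We write $D^+f$ and $D^-f$ for the super- and subdifferential of $f$. If $f$ is Lipschitz on $M$, both are contained in $\partial f$, and the graph of $\partial f$ is compact.

By {\bf A1} and the theorems of Rademacher and Carath\'eodory, $\cV$ has nonempty values, is locally bounded and has a closed graph. It contains the Clarke gradient of $H(x,\cdot,r)$ \cite[Theorem 2.5.1]{Cl}. Lebourg's mean value theorem \cite[Theorem 2.3.7]{Cl} therefore gives, for all $p,p'\in T_x^*M$,
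\begin{equation}\label{eq:mvt}
H(x,p',r)-H(x,p,r)=\langle p'-p,v\rangle\quad\text{for some }v\in\cV(x,q,r),\ q\in[p,p'].
\end{equation}

\begin{lem}\label{lem:implicit}
Let $f$ be Lipschitz, and let $G(x,r)$ be $C^1$ near $(x_0,f(x_0))$, with $\partial_rG>0$ at this point. If $G(x,f(x))$ has a local maximum at $x_0$, then
\[
-\frac{\partial_xG}{\partial_rG}(x_0,f(x_0))\in D^+f(x_0).
\]
\end{lem}
\begin{proof}
Since $f$ is Lipschitz, Taylor's formula in a chart gives
\[
0\ge\partial_xG\cdot(x-x_0)+\partial_rG\,(f(x)-f(x_0))+o(|x-x_0|).
\]
Divide by $\partial_rG$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $K$ be a nonempty compact metric space and $\cC\subset C(K)$ a nonempty convex cone with $\max_Kf\ge0$ for all $f\in\cC$. Then there is a probability measure $\nu$ on $K$ with $\int f\,d\nu\ge0$ for all $f\in\cC$.
\end{lem}
\begin{proof}
The cone $\cC$ is disjoint from the open convex cone $N$ of strictly negative functions. The Hahn-Banach and Riesz theorems give a nonzero signed measure $\nu$ and $\alpha\in\R$ with $\int g\,d\nu\le\alpha\le\int f\,d\nu$ for $g\in N$ and $f\in\cC$. Both sets are cones, so $\alpha=0$. Hence $\nu\ge0$, and we normalize it.
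\end{proof}

\subsection{The contact set of a subsolution and a supersolution}\label{s2.2}

Let $u$, $w$ and $m>0$ be as in Theorem \ref{thm:max}, and put $\chi:=u-m$. Let $\Sigma\subset J$ be the set of all $(x,p,r)$ such that
\[
r=\chi(x)=w(x),\qquad p\in\partial u(x),\qquad H(x,p,r)=H(x,p,r+m)=c,
\]
and, if $w$ is Lipschitz, $p\in\partial w(x)$. This set is compact. Points of $\Sigma$ will be obtained as follows.

\begin{lem}\label{lem:limit}
Let $(x_k,p_k^+)$ and $(y_k,p_k^-)$ converge to the same point $(x,p)\in T^*M$, where $u(x)-w(x)=m$. Suppose that $p_k^+\in\partial u(x_k)$, that $p_k^-\in\partial w(y_k)$ if $w$ is Lipschitz, and that
\[
H(x_k,p_k^+,u(x_k))\le c\le H(y_k,p_k^-,w(y_k)).
\]
Then $(x,p,\chi(x))\in\Sigma$.
\end{lem}
\begin{proof}
With $r=\chi(x)=w(x)$, the limit of the inequalities is $H(x,p,r+m)\le c\le H(x,p,r)$. By {\bf A3} both are equalities. The conditions on $p$ hold because Clarke gradients have closed graphs.
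\end{proof}

\begin{lem}\label{lem:one}
For each $\phi\in C^\infty(M\times\R)$ there are $(x,p,r)\in\Sigma$ and $v\in\cV(x,p,r)$ such that
\[
\langle\partial_x\phi(x,r)+\partial_r\phi(x,r)\,p,\,v\rangle\ge0.
\]
In particular $\Sigma\neq\emptyset$.
\end{lem}
\begin{proof}
Take $\eps\in(0,1)$ so small that $\eps|\partial_r\phi|\le1/2$ on the graph of $\chi$, and put
\[
u_\eps(x):=u(x)+\eps\phi(x,\chi(x)).
\]
These functions have a common Lipschitz constant $\Lambda$. For $\eta>0$, let $(x_\eta,y_\eta)$ maximize
\[
u_\eps(x)-w(y)-\frac{d(x,y)^2}{2\eta}
\]
on $M\times M$. Comparison with the value at $(y_\eta,y_\eta)$ gives $d(x_\eta,y_\eta)\le2\Lambda\eta$. So $d^2$ is smooth near $(x_\eta,y_\eta)$ when $\eta$ is small. The covectors
\[
\xi_\eta:=\frac1{2\eta}\partial_x(d^2)(x_\eta,y_\eta),\qquad\zeta_\eta:=-\frac1{2\eta}\partial_y(d^2)(x_\eta,y_\eta)
\]
have norm at most $2\Lambda$, and each is the parallel transport of the other along the minimizing geodesic. Maximality in $y$, and Lemma \ref{lem:implicit} applied in $x$, give
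\[
\zeta_\eta\in D^-w(y_\eta),\qquad\frac{\xi_\eta-\eps\,\partial_x\phi}{1+\eps\,\partial_r\phi}\in D^+u(x_\eta),
\]
where the derivatives of $\phi$ are taken at $(x_\eta,\chi(x_\eta))$.

Let $\eta\to0$ along a subsequence. Then $x_\eta$ and $y_\eta$ tend to a maximum point $x_\eps$ of $u_\eps-w$, and $\xi_\eta$ and $\zeta_\eta$ tend to the same covector $p_\eps^-$. The elements of $D^+u(x_\eta)$ displayed above tend to some $p_\eps^+\in\partial u(x_\eps)$. If $w$ is Lipschitz, $p_\eps^-\in\partial w(x_\eps)$. Moreover
\begin{gather}
p_\eps^--p_\eps^+=\eps\big(\partial_x\phi(x_\eps,\chi(x_\eps))+\partial_r\phi(x_\eps,\chi(x_\eps))\,p_\eps^+\big),\label{eq:gap}\\
H(x_\eps,p_\eps^+,u(x_\eps))\le c\le H(x_\eps,p_\eps^-,w(x_\eps)).\label{eq:two}
\end{gather}

Since $u(x_\eps)-w(x_\eps)\ge m-O(\eps)$, we have $u(x_\eps)>w(x_\eps)$ for small $\eps$. Then {\bf A3} and \eqref{eq:two} yield
\[
H(x_\eps,p_\eps^-,w(x_\eps))-H(x_\eps,p_\eps^+,w(x_\eps))\ge0.
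\]
By \eqref{eq:mvt} and \eqref{eq:gap}, there are $q_\eps\in[p_\eps^+,p_\eps^-]$ and $v_\eps\in\cV(x_\eps,q_\eps,w(x_\eps))$ with
\[
\big\langle\partial_x\phi(x_\eps,\chi(x_\eps))+\partial_r\phi(x_\eps,\chi(x_\eps))\,p_\eps^+,\,v_\eps\big\rangle\ge0.
\]
All these quantities are bounded. Along a sequence $\eps\to0$ we have $x_\eps\to x$ with $u(x)-w(x)=m$, the covectors $p_\eps^\pm$ and $q_\eps$ have a common limit $p$, and $v_\eps\to v$. Lemma \ref{lem:limit} gives $(x,p,\chi(x))\in\Sigma$. As $\cV$ has a closed graph, $v\in\cV(x,p,\chi(x))$, and the last inequality passes to the limit.
\end{proof}

\subsection{Proof of the comparison principle}\mbox{}\medskip

\noindent{\it Proof of Theorem \ref{thm:max}:}
The set
\[
\widehat\Sigma:=\{(x,p,r,v):(x,p,r)\in\Sigma,\ v\in\cV(x,p,r)\}
\]
is compact and nonempty. The functions $\langle\partial_x\phi+\partial_r\phi\,p,v\rangle$, with $\phi\in C^\infty(M\times\R)$, form a linear subspace of $C(\widehat\Sigma)$. By Lemma \ref{lem:one}, each has a nonnegative maximum. Lemma \ref{lem:sep} provides a probability measure $\nu$ on $\widehat\Sigma$ for which all of them have nonnegative integral. Replacing $\phi$ by $-\phi$, we obtain \eqref{eq:hol}. The remaining properties of $\nu$ are part of the definition of $\widehat\Sigma$.
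\qed\bigskip

\noindent{\it Proof of Theorem \ref{thm:local}:}
1). The condition is clearly necessary. If $m=\max(u-w)>0$, the measure of Theorem \ref{thm:max} lies in $\fF_-(u)$, and also in $\fF_+(w)$ when $w$ is Lipschitz. It satisfies $\int(u-w)\,d\nu=m>0$, so the condition fails.

2). Apply 1) to $u$ and any other solution, in both orders.
\qed\bigskip

\noindent{\it Proof of Theorem \ref{thm:global}:}
The right-hand side in 1) never exceeds the left-hand side. When the latter is positive, Theorem \ref{thm:max} gives equality. Item 2) is a special case. For 3), suppose that the difference of two solutions changes sign. By Theorem \ref{thm:max}, it is positive on the projected support of one flat measure and negative on that of another. These two supports are then disjoint.
\qed

\section{Examples: an application and the limits of the results}\label{s3}

We begin with a nonconvex class in which the dissipative flat measures can be located explicitly.

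\begin{ex}\label{ex:sep}
On $\T^n$ let
\[
H(x,p,r)=h(p)+V(x)+a(x)r,
\]
where $h,V,a$ are $C^1$, $h$ is coercive and $a\ge0$. A flat measure lies over $Z:=\{a=0\}$, where $Da=0$ and hence $\partial_xH=DV$. Let $\nu$ be a dissipative flat measure.

The test functions $\phi=e\cdot p$, $e\in\R^n$, give $\int DV\,d\nu=0$. So if $0$ is not in the convex hull of $DV(Z)$, then for every $h$ and $c$ each subsolution lies below each supersolution. Here $Z$ may have interior points.

Suppose instead that $Z$ is finite, and let $x_0\in\pi(\supp\nu)$. Let $\beta\ge0$ be a smooth cutoff that equals $1$ near $x_0$ and is supported close to $x_0$. The test functions $\beta(x)\,e\cdot p$ give $DV(x_0)=0$. For a convex $k\in C^2(\R^n)$, the function $\beta(x)\big(1+e\cdot(x-x_0)\big)k(p)$ is convex in $p$ if $\supp\beta$ is small enough. So \eqref{eq:diss} gives
\[
\int_{\{x=x_0\}}k(p)\,e\cdot Dh(p)\,d\nu\ge0.
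\]
Changing $e$ into $-e$, we see that the integral vanishes. On a ball, every $C^2$ function is a difference of two such functions $k$. Hence $Dh(p)=0$ on the part of $\supp\nu$ over $x_0$. By Theorem \ref{thm:diss}, a subsolution $u$ and a supersolution $w$ satisfy $u\le w$ as soon as they do so on
\[
\{x\in Z:\ DV(x)=0\text{ and }c-V(x)\text{ is a critical value of }h\}.
\]
\end{ex}

Next we show that invariant measures do not suffice. The mechanism is dissipation at a kink; a one-dimensional example with nonzero dissipation was first given in \cite{CGT}.

\begin{ex}\label{ex:noinv}
Let $M=\R/2\pi\Z$, $c=0$, $F(x,p):=p+\sin(x+2p)$ and $H_0(x,p):=(p+3)F(x,p)$. Then $0$ is a regular value of $H_0$. The zero set consists of the circle $\{p=-3\}$ and the closed curve
\[
x=x(s):=s+2\sin s,\qquad p=-\sin s.
\]
The function $x(s)$ increases on $[-2\pi/3,2\pi/3]$ and decreases on $[2\pi/3,4\pi/3]$. Put $a:=x(4\pi/3)$, and let $s_*\in(-2\pi/3,2\pi/3)$ satisfy $x(s_*)=a$. Define a $2\pi$-periodic function $g$ by $g(x(s))=-\sin s$ for $s\in(-2\pi/3,s_*)$. Its mean is
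\[
P=\frac1{2\pi}\int_{-2\pi/3}^{s_*}(-\sin s)(1+2\cos s)\,ds=\frac{(\cos s_*+1/2)^2}{2\pi}>0.
\]

Set $H(x,p,r):=H_0(x,p+P)$, and let $u$ be a primitive of $g-P$. Away from $x=a$, $u$ is a classical solution. At $a$, the function $g$ jumps up from $-\sin s_*$ to $\sqrt3/2$. For $p$ between these values, $s=a+2p$ lies in $[s_*,4\pi/3]$, so $F(a,p)=(x(s)-a)/2\ge0$. Thus $u$ is a solution, and so is $u+1$.

On each of the two components of $\{H=0\}\subset T^*M$ the Hamiltonian flow is periodic. During one period of \eqref{eq:ode}, $r$ changes by $\oint p\,dx$, which equals $\pm2\pi P$ or $\pm2\pi(P+3)$. Hence $|r|\to\infty$ along every orbit, and $\{H=0\}\subset J$ supports no invariant probability measure.
\end{ex}

The third example shows that the exact criterion of Theorem \ref{thm:convex} needs convexity.

\begin{ex}\label{ex:noconv}
Let $M=\R/2\pi\Z$, $c=0$ and $H=p^3(1+p)+(1-\cos x)r$. The function $u=0$ is a solution. The Dirac mass at the equilibrium $(x,p,r)=(0,0,-1)$ is dissipative and belongs to $\fF_-(0)$. Nevertheless there is no other solution $z$.

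Indeed, if $\max z>0$, the subsolution test with a constant shows that $x=0$ is the only maximum point. So the maximum points $x_\eps$ of $z-\eps\sin x$ tend to $0$ as $\eps\downarrow0$. For small $\eps$ we get $H(x_\eps,\eps\cos x_\eps,z(x_\eps))>0$, a contradiction. If $\min z<0$, the minimum points $x_\eps$ of $z+\eps\sin x$ tend to $0$ in the same way, and $H(x_\eps,-\eps\cos x_\eps,z(x_\eps))<0$ is again a contradiction.
\end{ex}

Finally, the Mather measures of the Hamiltonians $H(\cdot,\cdot,\theta)$, $\theta\in I(c)$, cannot take the place of $\fF$, even if $H$ is convex in $p$ and in $r$ separately.

\begin{ex}\label{ex:theta}
Let $M=\R/2\pi\Z$, $c=0$, $b(x):=(1+\cos x)/2$, $p^-:=\max\{-p,0\}$, and
\[
H(x,p,r):=p^2+b(x)\big(p+e^rp^-\big)+(1-b(x))(r+1)-6\sin^2x.
\]
This Hamiltonian is convex and superlinear in $p$. It is non-decreasing and convex in $r$, and $\partial_rH$ is continuous.

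We have $L(x,v,-1)\ge-H(x,0,-1)=6\sin^2x$. Moreover $L(\pi,v,r)=v^2/4-(r+1)$, and $L(0,v,-1)=0$ exactly when $v\in[1-e^{-1},1]$. Testing closedness with $\sin x$ shows that a measure in $\fM(-1)$ has no mass over $x=0$. So $c(-1)=0$, and $\fM(-1)$ consists of the Dirac mass at $(\pi,0)$. Since $\partial_rL(\pi,0,-1)=-1$, this measure is not ordinal. For $\theta>-1$ we have $c(\theta)\ge\theta+1>0$. For $\theta<-1$, a measure in $\fM(\theta)$ would lie in $\fM(-1)$, which is impossible because $L(\pi,0,\theta)>0$. Thus $I(0)=\{-1\}$.

Now let $\psi(x):=(3\cos x-\cos^3x)/2$. Then $|\psi|\le1$, $\psi'=-\frac32\sin^3x$, and
\[
(1-b)(\psi+1)=\tfrac14\sin^2x\,(1+\cos x)(2-\cos x)\le\tfrac9{16}\sin^2x.
\]
Also $p+e^rp^-\le2|p|$ for $r\le1$. Therefore
\[
H(x,\psi',\psi)\le\big(\tfrac94+3+\tfrac9{16}-6\big)\sin^2x\le0,
\]
and $\psi$ is a subsolution. Since $\psi(0)=1$ and $L(0,0,0)=0$, the Dirac mass at $(0,0)$ belongs to $\fM(\psi-1)$. By Theorem \ref{thm:convex} there are solutions $u_t$ with $u_t(0)=1-t$ for all $t\in[0,1]$.

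So uniqueness fails, although $I(0)$ is a singleton and $H(\cdot,\cdot,-1)$ has no ordinal Mather measure. This contradicts \cite[Theorem 1.3]{LZ} and, after rescaling the period, the uniqueness assertion of \cite[Corollary 1.3]{LTZ} for Hamiltonians convex in $r$. The argument in \cite{LZ} uses the concavity of $L$ in $r$, which does not follow from separate convexity. Here $L(0,0,r)$ equals $(1-e^r)^2/4$ for $r<0$ and $0$ for $r\ge0$.
\end{ex}

\section{Contact dynamics of the flat measures}\label{s4}

In this section {\bf A1-A4} are in force, and we keep the notation $u,w,m,\chi,\Sigma$ of Section \ref{s2.2}. To treat a test function that depends on $p$, we use its Legendre transform as the penalization.

Fix $\rho>0$ smaller than the injectivity radius of $M$, and put $E(x,y):=\exp_x^{-1}(y)\in T_xM$ for $d(x,y)\le\rho$. In a chart, $E(x,x)=0$ and $\partial_yE(x,x)=\mathrm{Id}$. So the smooth map $R(x,h):=E(x,x+h)-h$ vanishes to second order at $h=0$ for every $x$, and the same is true of $\partial_xR$. This gives
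\begin{equation}\label{eq:E}
\begin{gathered}
E=y-x+O(|y-x|^2),\qquad\partial_yE=\mathrm{Id}+O(|y-x|),\\
\partial_xE+\partial_yE=O(|y-x|^2).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:two}
Let $\phi\in C^2(J)$ be superlinear in $p$, with $\partial^2_{pp}\phi$ positive definite. Then $\max_\Sigma X\phi\ge0$.
\end{lem}
\begin{proof}
The function
\[
\ell(x,q,r):=\max_p\{\langle p,q\rangle-\phi(x,p,r)\}
\]
is $C^1$ on $TM\times\R$. For each $K$ it satisfies $\ell\ge K|q|-C_K$, uniformly for $r$ in a bounded set. If $p=\partial_q\ell(x,q,r)$, then in a chart
\begin{equation}\label{eq:leg}
q=\partial_p\phi(x,p,r),\quad\partial_x\ell(x,q,r)=-\partial_x\phi(x,p,r),\quad\partial_r\ell(x,q,r)=-\partial_r\phi(x,p,r).
\end{equation}

For $\eps>0$, let $(x_\eps,y_\eps)$ maximize
\[
\Psi_\eps(x,y):=u(x)-w(y)-\eps\,\ell\Big(x,-\frac{E(x,y)}\eps,\chi(x)\Big)
\]
on $\{d(x,y)\le\rho\}$. Put $q_\eps:=-E(x_\eps,y_\eps)/\eps$, so that $d(x_\eps,y_\eps)=\eps|q_\eps|$. The inequality $\Psi_\eps(x_\eps,y_\eps)\ge\Psi_\eps(y_\eps,y_\eps)$ gives
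\[
\ell(x_\eps,q_\eps,\chi(x_\eps))\le\mathrm{Lip}(u)\,|q_\eps|+C.
\]
Hence $q_\eps$ is bounded, $d(x_\eps,y_\eps)=O(\eps)$, and the maximum is interior for small $\eps$. Comparing with the value of $\Psi_\eps$ at $(x,x)$, where $x$ maximizes $u-w$, we also get $u(x_\eps)-w(y_\eps)\ge m-O(\eps)$.

Pass to a sequence $\eps\to0$ along which $x_\eps,y_\eps\to x_0$ and $q_\eps\to q_0$. Then $u(x_0)-w(x_0)=m$. Put $r_0:=\chi(x_0)$ and $p_0:=\partial_q\ell(x_0,q_0,r_0)$, and work in a chart around $x_0$. In the next three displays, the derivatives of $\ell$ are taken at $(x_\eps,q_\eps,\chi(x_\eps))$ and those of $E$ at $(x_\eps,y_\eps)$. Maximality in $y$ gives
\[
p_\eps^-:=\partial_q\ell\,\partial_yE\in D^-w(y_\eps).
\]
Lemma \ref{lem:implicit}, with $G(x,r)=r-\eps\,\ell(x,-E(x,y_\eps)/\eps,r-m)$, gives
\[
p_\eps^+:=\frac{\eps\,\partial_x\ell-\partial_q\ell\,\partial_xE}{1-\eps\,\partial_r\ell}\in D^+u(x_\eps).
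\]
By \eqref{eq:E}, both covectors tend to $p_0$, and
\[
(1-\eps\,\partial_r\ell)\,p_\eps^+=\eps\,\partial_x\ell+p_\eps^-+O(\eps^2).
\]
Lemma \ref{lem:limit} shows that $(x_0,p_0,r_0)\in\Sigma$. Using \eqref{eq:E} and \eqref{eq:leg}, we obtain
\begin{equation}\label{eq:incr}
p_\eps^--p_\eps^+=\eps(\partial_x\phi+\partial_r\phi\,p_0)+o(\eps),\qquad y_\eps-x_\eps=-\eps\,\partial_p\phi+o(\eps),
\end{equation}
where the derivatives of $\phi$ are taken at $(x_0,p_0,r_0)$.

For small $\eps$ we have $r_\eps:=w(y_\eps)<u(x_\eps)$. So {\bf A3} and the viscosity inequalities give
\[
H(x_\eps,p_\eps^+,r_\eps)\le H(x_\eps,p_\eps^+,u(x_\eps))\le c\le H(y_\eps,p_\eps^-,r_\eps).
\]
The two outer terms have the same last argument, and $r_\eps\to r_0$. By {\bf A4} and \eqref{eq:incr},
\[
0\le H(y_\eps,p_\eps^-,r_\eps)-H(x_\eps,p_\eps^+,r_\eps)=\eps\,X\phi(x_0,p_0,r_0)+o(\eps).
\]
Thus $X\phi(x_0,p_0,r_0)\ge0$.
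\end{proof}

\noindent{\it Proof of Theorem \ref{thm:diss}:}
1). The functions $\phi$ allowed in Lemma \ref{lem:two} form a convex cone, and $X$ is linear. By Lemma \ref{lem:sep}, there is a probability measure $\nu$ on $\Sigma$ with $\int X\phi\,d\nu\ge0$ for all of them. If $\phi\in C^2(J)$ is only convex in $p$, apply this to $\phi+\eta|p|_x^2$ and let $\eta\downarrow0$. This proves \eqref{eq:diss}. When $\phi$ is independent of $p$, both $\phi$ and $-\phi$ are admissible, and \eqref{eq:hol} follows with $v=\partial_pH$. Since $\supp\nu\subset\Sigma$, the measure has all the properties listed in Theorem \ref{thm:max}. The proofs of Theorems \ref{thm:local} and \ref{thm:global} now apply without change.

2). Let $X_H$ be the vector field of \eqref{eq:ode}. On $\supp\nu$ we have $H=c$, and $\partial_rH=0$ by flatness. Hence $X=X_H$ and $XH=0$ there. For $\phi\in C_c^2(J)$, both functions $\lambda H\pm\phi$ are convex in $p$ when $\lambda$ is large. So \eqref{eq:diss} gives $\int X_H\phi\,d\nu=0$. By density this holds for all $\phi\in C^1_c(J)$.

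Multiply $X_H$ by a cutoff equal to $1$ near $\supp\nu$, and let $\Phi^t$ be the resulting complete $C^1$ flow. Then
\[
\frac d{dt}\int\phi\circ\Phi^t\,d\nu=\int X_H(\phi\circ\Phi^t)\,d\nu=0.
\]
So $\nu$ and its support are invariant under $\Phi^t$, and on this support $\Phi^t$ is the flow of \eqref{eq:ode}.
\qed

\section{Structure of the set of solutions in the convex case}\label{s5}

We assume {\bf A3} and {\bf A5} from now on, and use two known facts. The first is the approximation theorem in \cite[Appendix]{FM}, applied to the graph of the Clarke gradient:
\begin{itemize}
\item[(S)] If $f$ is Lipschitz on $M$, there are smooth $f_k\to f$ uniformly, such that the distance from $(x,d_xf_k)$ to the graph of $\partial f$ tends to $0$ uniformly in $x$.
\end{itemize}
The second is Ma\~n\'e's formula \cite{Mn}; see \cite{DFIZ} for continuous Hamiltonians:
\begin{equation}\label{eq:mane}
-c(\theta)=\min_{\mu\text{ closed}}\int L(x,v,\theta)\,d\mu.
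\end{equation}

Let $f$ be Lipschitz, let $\chi$ and $h$ be continuous, and suppose that $H(x,d_xf,\chi(x))+h(x)\le c$ almost everywhere. By convexity, this inequality holds on the whole graph of $\partial f$. By (S), it holds for $f_k$ up to an error that tends to $0$ uniformly. Integrating Fenchel's inequality $\langle d_xf_k,v\rangle\le L(x,v,\chi(x))+H(x,d_xf_k,\chi(x))$, we get
\begin{equation}\label{eq:int}
\int h\,d\mu\le\int\big[L(x,v,\chi(x))+c\big]\,d\mu\quad\text{for every closed }\mu.
\end{equation}
In particular, the right-hand side is nonnegative if $\chi$ is a subsolution of \eqref{eq:hj}.

\begin{lem}\label{lem:ident}
\begin{itemize}
\item[1)] If $\nu$ is characteristic, its Lagrangian projection is closed,
\[
L(x,v,r)+c=\langle p,v\rangle\ \text{ on }\supp\nu,\qquad\int\big[L(x,v,r)+c\big]\,d\nu=0.
\]
If $\nu$ is $\delta$-flat, then $L(x,v,\cdot)$ is constant on $[r,r+\delta]$ for each $(x,p,r,v)\in\supp\nu$.
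\item[2)] If $\chi$ is a subsolution, then $\fM(\chi)$ is the set of Lagrangian projections of the characteristic measures carried by $\chi$.
\item[3)] If $u$ is a subsolution and $\nu\in\fF_\pm(u)$, the Lagrangian projection $\mu$ of $\nu$ lies in $\fM(u)$, and $\partial_rL(x,v,u(x))=0$ at every point of $\supp\mu$ where this derivative exists.
\end{itemize}
\end{lem}
\begin{proof}
1). Closedness is \eqref{eq:hol} for $\phi=\phi(x)$. On the support, $v$ is a subgradient of $H(x,\cdot,r)$ at $p$ and $H=c$, which gives the pointwise identity. The integral identity is then \eqref{eq:hol} for $\phi=r$. If $\nu$ is $\delta$-flat, then
\[
L(x,v,r+\delta)\ge\langle p,v\rangle-H(x,p,r+\delta)=L(x,v,r)
\]
on the support, and $L$ is non-increasing in $r$.

2). One inclusion follows from 1). Conversely, let $\mu\in\fM(\chi)$, take $\chi_k$ as in (S), and let $\nu_k$ be the image of $\mu$ under
\[
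(x,v)\mapsto(x,d_x\chi_k,\chi_k(x),v).
\]
Testing the closedness of $\mu$ with $\phi(x,\chi_k(x))$ shows that $\nu_k$ satisfies \eqref{eq:hol}. The components $(x,p,r)$ stay in a compact set, and the $(x,v)$-marginal is always $\mu$. So the sequence is tight, and the integrands in \eqref{eq:hol}, which are $O(|v|)$, are uniformly integrable. A weak limit point $\nu$ therefore satisfies \eqref{eq:hol} and projects to $\mu$. On its support $r=\chi(x)$ and $p\in\partial\chi(x)$, and hence $H\le c$.

Taking $\phi=r$ and using $\mu\in\fM(\chi)$, we find
\[
0=\int\big[L+c-\langle p,v\rangle\big]\,d\nu=\int\big[L+H-\langle p,v\rangle\big]\,d\nu+\int(c-H)\,d\nu.
\]
Both integrands on the right are continuous and nonnegative on $\supp\nu$, so they vanish there. Thus $H=c$ and $v\in\cV(x,p,r)$ on $\supp\nu$. In particular the support is compact, and $\nu$ is characteristic.

3). By 1), on $\supp\nu$ the function $L(x,v,\cdot)$ is constant on a nondegenerate interval that contains $r$ and has $u(x)$ as an endpoint. Both assertions follow.
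\end{proof}

The next proof integrates a discounted equation against a Mather measure, an idea taken from \cite{DFIZ}.

\begin{lem}\label{lem:P}
Let $\chi$ be a subsolution and $\mu\in\fM(\chi)$. Then there is a solution $P\chi\ge\chi$ such that $P\chi=\chi$ on $\pi(\supp\mu)$, and $P\chi\le w$ for every supersolution $w\ge\chi$.
\end{lem}
\begin{proof}
For $\lambda>0$ consider
\begin{equation}\label{eq:pen}
\lambda(z-\chi(x))+H(x,d_xz,z)=c.
\end{equation}
This equation is strictly monotone in $z$, so it has no flat measure and satisfies the comparison principle. The function $\chi$ is a subsolution, and a large constant is a supersolution. Perron's method \cite{Is} gives a Lipschitz solution $z_\lambda\ge\chi$. By {\bf A3},
\[
H(x,d_xz_\lambda,\chi(x))+\lambda(z_\lambda-\chi)\le c\quad\text{almost everywhere}.
\]
So \eqref{eq:int} yields $\int(z_\lambda-\chi)\,d\mu\le0$, that is, $z_\lambda=\chi$ on $\pi(\supp\mu)$. The same differential inequality shows that the $z_\lambda$ are equi-Lipschitz, and they are therefore uniformly bounded.

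Let $P\chi$ be a uniform limit along a sequence $\lambda\to0$. By stability it solves \eqref{eq:hj}. A supersolution $w\ge\chi$ of \eqref{eq:hj} is a supersolution of \eqref{eq:pen}, so $z_\lambda\le w$ and $P\chi\le w$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:convex}:}
By {\bf A3}, subtracting a positive constant preserves subsolutions, and adding one preserves supersolutions.

1). By Lemma \ref{lem:ident}, a measure in $\fF_-(\psi)$ projects into some $\fM(\psi-\delta)$. Conversely, each $\mu\in\fM(\psi-\delta)$ is the projection of a characteristic measure $\nu$ carried by $\psi-\delta$. On its support $p\in\partial\psi(x)$, and so
\[
c=H(x,p,\psi(x)-\delta)\le H(x,p,\psi(x))\le c.
\]
Thus $\nu$ is $\delta$-flat.

2). For $t\in[0,\delta]$, \eqref{eq:int} and the monotonicity of $L$ give
\[
0\le\int\big[L(x,v,\psi-t)+c\big]\,d\mu\le\int\big[L(x,v,\psi-\delta)+c\big]\,d\mu=0.
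\]
So $\mu\in\fM(\psi-t)$, and we put $u_t:=P(\psi-t)$. Let $s\le t$. Then $u_s$ is a supersolution above $\psi-t$, and $u_t+t-s$ is a supersolution above $\psi-s$. Lemma \ref{lem:P} gives $u_t\le u_s\le u_t+t-s$.

3). One implication is in Theorem \ref{thm:local}. If $\fF_-(u)\ne\emptyset$, items 1) and 2) with $\psi=u$ give a solution that is smaller than $u$ at some point.

4). Theorem \ref{thm:max} gives (a)$\Rightarrow$(b), items 1) and 2) give (b)$\Rightarrow$(a), and (b)$\Rightarrow$(c) is immediate.

Assume (c). There are a characteristic measure $\nu$, a subsolution $\psi$ and $\delta>0$ such that $\nu(\{r<\psi(x)-\delta\})>0$. Choose a smooth function $g$ on $\R$ that is positive on $(-\infty,-\delta)$ and zero elsewhere. By (S) there are smooth $\psi_k\to\psi$, with uniformly bounded differentials, such that $\|\psi_k-\psi\|_\infty<\delta$ and
\[
H(x,d_x\psi_k,\psi(x))\le c+\eps_k,\qquad\eps_k\downarrow0.
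\]
On $\supp\nu$ define
\[
g_k:=g(r-\psi_k(x)),\qquad g_\infty:=g(r-\psi(x)),\qquad e_k:=\langle p-d_x\psi_k,v\rangle.
\]
Then $g_k\to g_\infty$ uniformly, and the $e_k$ are uniformly bounded. Where $g_k>0$ we have $r<\psi(x)$. There, Lemma \ref{lem:ident} and Fenchel's inequality give
\[
e_k\ge L(x,v,r)-L(x,v,\psi(x))-\eps_k\ge-\eps_k.
\]
Apply \eqref{eq:hol} to $\phi=G(r-\psi_k(x))$, where $G'=g$. This gives $\int g_ke_k\,d\nu=0$, and therefore
\begin{equation}\label{eq:L1}
\int g_k|e_k|\,d\nu\le\int g_k(e_k+2\eps_k)\,d\nu\longrightarrow0.
\end{equation}
Next apply \eqref{eq:hol} to $\phi=f(x)\,g(r-\psi_k(x))^2$, with $f$ smooth:
\[
\int g_k^2\,\langle d_xf,v\rangle\,d\nu=-2\int f\,g'(r-\psi_k)\,g_ke_k\,d\nu.
\]
The right-hand side tends to $0$ by \eqref{eq:L1}. So the normalized Lagrangian projection $\mu$ of the nonzero measure $g_\infty^2\nu$ is closed.

Where $g_\infty>0$ we have $r<\psi(x)-\delta$. Using the monotonicity of $L$, Lemma \ref{lem:ident}, and the closedness of $\mu$ tested with $\psi_k$, we obtain
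\[
\int g_\infty^2\big[L(x,v,\psi-\delta)+c\big]\,d\nu\le\int g_\infty^2\,\langle p,v\rangle\,d\nu=\int g_\infty^2\,e_k\,d\nu.
\]
The last term equals $\int g_k^2e_k\,d\nu+o(1)$, which tends to $0$ by \eqref{eq:L1}. Together with \eqref{eq:int}, this shows that $\mu\in\fM(\psi-\delta)$. Now item 1) gives (b).
\qed\bigskip

\noindent{\it Proof of Corollary \ref{cor:theta}:}
We first show that {\bf A6} implies the following property:
\begin{itemize}
\item[(F)] if $L(x,v,\cdot)$ is constant on $[a,b]$ with $a<b$, then it is constant on $(-\infty,b]$.
\end{itemize}
If $H$ is jointly convex, then $L(x,v,\cdot)$ is concave and non-increasing, and (F) follows. Suppose that $H$ is differentiable in $p$, and choose $p$ with $\partial_pH(x,p,b)=v$. Then
\[
L(x,v,b)=\langle p,v\rangle-H(x,p,b)\le\langle p,v\rangle-H(x,p,a)\le L(x,v,a)=L(x,v,b).
\]
So the convex non-decreasing function $H(x,p,\cdot)$ is constant on $[a,b]$, and hence on $(-\infty,b]$. For $s\le b$, the nonnegative function $H(x,\cdot,b)-H(x,\cdot,s)$ vanishes at $p$. Thus $\partial_pH(x,p,s)=v$, and $L(x,v,s)=L(x,v,b)$. This proves (F).

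1). Let $\mu$ be the Lagrangian projection of $\nu$. Choose $s<\theta$ smaller than all values of $r$ on $\supp\nu$. By Lemma \ref{lem:ident} and (F), $L(x,v,s)=L(x,v,r)$ on $\supp\nu$. With \eqref{eq:mane} we get
\[
0\le\int\big[L(x,v,\theta)+c\big]\,d\mu\le\int\big[L(x,v,s)+c\big]\,d\mu=0.
\]
So $\mu\in\fM(\theta)$, and $L(x,v,s)=L(x,v,\theta)$ on $\supp\mu$. Another application of (F) finishes the proof of 1).

2). If the solution is not unique, then $\fF\ne\emptyset$ by Theorem \ref{thm:global}. If $\fF\ne\emptyset$ and $\theta\in I(c)$, then 1) and \eqref{eq:mane} give $c(s)\ge c$ for all $s\le\theta$. Hence $(-\infty,\theta]\subset I(c)$ and $c=\min c(\cdot)$.

Finally, let $\theta_1<\theta_2$ belong to $I(c)$, and take $\mu\in\fM(\theta_1)$. As in 1), $L(x,v,\cdot)$ is constant on $(-\infty,\theta_2]$ at each point of $\supp\mu$. Let $\psi$ be a subsolution of $H(x,d_x\psi,\theta_2)=c$, normalized so that $\psi\le\theta_2$. Then $\psi$ is a subsolution of \eqref{eq:hj}, and $\mu\in\fM(\psi-\delta)$ for every $\delta>0$. By Theorem \ref{thm:convex}, for each $\delta>0$ there is a solution equal to $\psi-\delta$ on $\pi(\supp\mu)$. So the solution is not unique, and the set of solutions is unbounded below.
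\qed

\end{document}
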